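\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Splitting orders and embeddings into $c_0(\Gamma)$]
{Splitting partial orders and Lipschitz embeddings of nonseparable
Banach spaces into $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonseparable version of Aharoni's theorem that every separable
Banach space admits a bi-Lipschitz embedding into $c_0$. One of our proofs uses a variant of
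the splitting partial order which Guzm\'an, Hru\v s\'ak and Koszmider attached
to almost disjoint families. We prove the following.
\begin{enumerate}
\item Every weakly compactly generated Banach space, in particular every
reflexive one, of density $\omega_n$ embeds into $c_0(\omega_n)$ with
distortion $O(n+1)$, and this order is optimal. Hence a superreflexive space
embeds into some $c_0(\Gamma)$ exactly when its density is less than
$\omega_\omega$.
\item It is independent of {\sf ZFC} whether every weakly Lindel\"of
determined space of density $\omega_1$ embeds into $c_0(\omega_1)$.
\item It is independent of {\sf ZFC}, relative to large cardinals, whether a
space of density at least $\omega_\omega$ which embeds into some $c_0(\Gamma)$
must contain $c_0$. This question of H\'ajek and Schlumprecht had been answered
for smaller densities.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

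A Banach space will be called \emph{embeddable} if it admits a bi-Lipschitz
embedding into $c_0(\Gamma)$ for some set $\Gamma$. By results of Pelant
\cite{pelant} and Swift \cite{swift}, uniform embeddings and coarse embeddings
define the same class of spaces. Aharoni \cite{aharoni} proved that all
separable spaces are embeddable. The problem of finding the embeddable
nonseparable spaces grew out of A.~H.~Stone's question on point-finite uniform
covers, and is studied in \cite{glz, hs, hjs}.

Two obstructions are known at small densities. Pelant, Holick\'y and Kalenda
\cite{phk} showed that $C[0,\omega_1]$ is not embeddable, and Pelant and R\"odl
\cite{pr} showed the same for $\ell_p(\omega_\omega)$, $1\le p<\infty$. On the
positive side, Avart, Komj\'ath and R\"odl \cite{akr} proved that
$\ell_1(\omega_n)$ is embeddable for each $n\in\N$. H\'ajek, Johanis and
Schlumprecht \cite{hjs} extended this to subspaces of density less than
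$\omega_\omega$ of $L_p(\mu)$, $1\le p<\infty$, and of Banach lattices of
finite cotype with an unconditional basis or a weak unit. Their method carries
the unit ball into that of $\ell_1(\Gamma)$ by a uniform embedding. It cannot
reach all superreflexive spaces, since their spheres need not embed uniformly
into a Hilbert space \cite{cw}. To our knowledge it has remained open whether
every reflexive, or even every uniformly convex, space of density $\omega_1$ is
embeddable. We answer this for all weakly compactly generated (WCG) spaces.

\begin{theorem}\label{thm-wcg}
Let $n\in\N$ and let $\X$ be a Banach space of density at most $\omega_n$.
\begin{enumerate}
\item If $\X$ is a subspace of a WCG space, then $\X$ embeds into
$c_0(\omega_n)$ with distortion at most $61(n+1)$.
\item If $\X$ is a subspace of a space with a $\lambda$-norming Markushevich
basis, then the same holds with distortion at most $61\lambda(n+1)$.
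\end{enumerate}
For $n\ge1$ no bound smaller than $n/4$ is valid for all reflexive spaces of
density $\omega_n$.
\end{theorem}
\begin{proof}
Apply Propositions \ref{wcg} and \ref{lower}.
\end{proof}

Part (1) covers $C(K)$ for every Eberlein compact $K$ of weight less than
$\omega_\omega$. Part (2) covers all spaces with an unconditional basis of size
less than $\omega_\omega$, with no assumption on the cotype. When the cotype is
finite we get a characterization.

\begin{theorem}\label{thm-cotype}
Let $\X$ be a subspace of a WCG space and suppose that $\X$ has finite cotype
(for example, let $\X$ be superreflexive). Then $\X$ is embeddable if and only
if its density is less than $\omega_\omega$.
\end{theorem}
\begin{proof}
One implication is Theorem \ref{thm-wcg}. The other is the result of \cite{hjs}
that no space of finite cotype and density at least $\omega_\omega$ is
embeddable.
\end{proof}

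For the larger class of weakly Lindel\"of determined (WLD) spaces the answer
depends on set theory.

\begin{theorem}\label{thm-wld} $ $
\begin{enumerate}
\item Assume {\sf MA}. If $n\in\N$ and $\omega_n<\cc$, then every WLD space of
density $\omega_n$ embeds into $c_0(\omega_n)$ with distortion at most
$61(n+1)$.
\item There is a WLD space of density $\cc$ which is not embeddable.
\end{enumerate}
So the statement that all WLD spaces of density $\omega_1$ are embeddable
follows from {\sf MA}$+\neg${\sf CH} and fails under {\sf CH}.
\end{theorem}
\begin{proof}
These are Propositions \ref{ma} and \ref{tree}.
\end{proof}

H\'ajek and Schlumprecht asked whether a nonseparable embeddable space must
contain $c_0$ (Problem 4 of \cite{hs}). Below $\omega_\omega$ the spaces
$\ell_1(\omega_n)$ are counterexamples. From $\omega_\omega$ on, an embeddable
space contains the spaces $\ell_\infty^k$ uniformly \cite{hjs}, which points
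towards a positive answer. We show that in this range the question is
undecidable.

\begin{theorem}\label{thm-omega} $ $
\begin{enumerate}
\item If there is no inner model with a measurable cardinal (for example, if
$V=L$), then there is an embeddable reflexive space of density $\omega_\omega$.
\item It is consistent, relative to large cardinals, that every embeddable
space of density at least $\omega_\omega$ contains an isomorphic copy of $c_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{tsirelson} and \ref{polarized} with the results on
$\omega_\omega$ quoted at the beginning of Section \ref{sec-omega}.
\end{proof}

The proof of Theorem \ref{thm-wld}(1) uses an order like that in the paper \cite{ghk} of Guzm\'an,
Hru\v s\'ak and Koszmider. They assign to a vector of a Johnson--Lindenstrauss
space a pair of disjoint sets, and read distances from the compatibility of
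such pairs. When the resulting splitting order is $\sigma$-centered, the sphere
is a countable union of sets of small diameter. We use the following variant of
their order.

\begin{definition}\label{def-P}
Let $\cS$ be a family of subsets of a set $\Gamma$. The order $\PP_\cS$
consists of the pairs $p=(A_p,B_p)$ of disjoint subsets of $\Gamma$ such that
$A_p$ is finite and $B_p$ differs by a finite set from the union of a finite
subfamily of $\cS$. We put $p\le q$ if $A_p\supseteq A_q$ and
$B_p\supseteq B_q$.
\end{definition}

For us $A_p$ is the support of a vector $y$, and $B_p$ is the set of the other
generators which are seen by functionals norming parts of $y$. If two vectors
are close and their conditions are compatible, then their common part
approximates both. A centered set no longer has small diameter, but
Kuratowski's theorem on free sets lets us cut it into bounded sets, finitely
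many of which meet any given ball. This gives an embedding. For WCG spaces the
members of $\cS$ are finite, and a pigeonhole argument produces the same kind
of decomposition even above $\cc$, where $\PP_\cS$ is not $\sigma$-centered.

Section 2 collects the tools we quote. Section 3 shows how countable
decompositions of a space, such as those coming from $\PP_\cS$, yield
embeddings. Sections 4 and 5 treat WCG and WLD spaces respectively, and Section
6 treats the density $\omega_\omega$. Some questions are listed in Section 7.

\section{Preliminaries}

\subsection{Notation and terminology}

Banach spaces are real, and $B(x,r)$ is the closed ball. A map $\phi$ has
distortion at most $L$ if, after rescaling,
$\|x-y\|\le\|\phi(x)-\phi(y)\|\le L\|x-y\|$ for all $x,y$. A Markushevich basis
(M-basis) $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ is $\lambda$-norming if
$\|x\|\le\lambda\sup f(x)$ for all $x$, where $f$ runs over the finite
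combinations of the $e_\gamma^*$ of norm at most one. We use two standard facts
\cite{hmvz}.
\begin{itemize}
\item (Amir--Lindenstrauss) A WCG space $\X$ has an M-basis with
$\|e_\gamma\|\le1$ such that $(f(e_\gamma))_\gamma\in c_0(\Gamma)$ for every
$f\in\X^*$.
\item A space is WLD if and only if it has a linearly dense subset on which
every functional has countable support. This subset can be taken to be an
M-basis.
\end{itemize}

Conditions $p,q\in\PP_\cS$ are compatible exactly when
$A_p\cap B_q=\emptyset=A_q\cap B_p$. Under {\sf MA} every c.c.c.\ order of size
less than $\cc$ is $\sigma$-centered. For set theory we refer to \cite{jech}.

\subsection{Roundings}

We quote the embedding criterion in the following form.

\begin{theorem}[\cite{pelant, swift}]\label{swift}
Let $\X$ be a Banach space of density $\kappa$.
\begin{enumerate}
\item If $\X$ embeds coarsely or uniformly into some $c_0(\Gamma)$, then it is
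embeddable.
\item Suppose that $\X$ has a point-finite cover by sets of diameter at most
$M$ such that every set of diameter less than $1$ lies in a member of the
cover. Then $\X$ embeds into $c_0(\kappa)$ with distortion at most $L$, for any
$L>2M$.
\end{enumerate}
\end{theorem}

Part (2) is Theorem 3.12 of \cite{swift} applied to the dilates of the cover.
It will be more convenient to work with maps than with covers.

\begin{definition}
A $C$-rounding of $\X$ is a map $c:\X\to\X$ such that $\|c(x)-x\|\le C$ and
$c[B(x,1)]$ is finite for every $x\in\X$.
\end{definition}

\begin{lemma}\label{rounding}
Let $\X$ be a Banach space of density $\kappa$.
\begin{enumerate}
\item If $\X$ has a $C$-rounding, then it embeds into $c_0(\kappa)$ with
distortion at most $4C+5$.
\item If $\X$ embeds into some $c_0(\Gamma)$ with distortion at most $L$, then
it has a $4L$-rounding.
\end{enumerate}
\end{lemma}
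\begin{proof}
(1) The sets $U_v=\{x: v\in c[B(x,1)]\}$ form a point-finite cover. We have
$U_v\subseteq B(v,C+1)$ and $B(z,1)\subseteq U_{c(z)}$. So Theorem \ref{swift}
applies with $M=2C+2$.

(2) Let $\phi$ be the embedding, rescaled as above. Obtain $r(x)$ from
$\phi(x)$ by rounding each coordinate towards zero to an integer multiple of
$2L$. For $z\in B(x,1)$ the vectors $r(z)$ are uniformly bounded and supported
in the finite set $\{\gamma:|\phi(x)(\gamma)|\ge L\}$, so there are finitely
many of them. The fibers of $r$ have diameter at most $4L$. Let $c$ send each
fiber to one of its points.
\end{proof}

\subsection{Kuratowski's set mappings}

\begin{lemma}[\cite{kuratowski}]\label{kuratowski}
For every $n\in\N$ there is $F_n:[\omega_n]^{n+1}\to[\omega_n]^{<\omega}$ such
that each $u\in[\omega_n]^{n+2}$ has an element $\gamma$ with
$\gamma\in F_n(u\setminus\{\gamma\})$.
\end{lemma}
\begin{proof}
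Put $F_0(\{k\})=\{0,\dots,k\}$. Given $F_n$, fix injections
$i_\beta:\beta\to\omega_n$ for $\beta<\omega_{n+1}$ and put
$F_{n+1}(t\cup\{\beta\})=i_\beta^{-1}[F_n(i_\beta[t])]$ for
$t\in[\beta]^{n+1}$. For $u\in[\omega_{n+1}]^{n+3}$ with maximum $\beta$, apply
the property of $F_n$ to $i_\beta[u\setminus\{\beta\}]$.
\end{proof}

\section{The order $\PP_\cS$ and embeddings into $c_0(\Gamma)$}\label{sec-P}

In this section we isolate a kind of countable decomposition which produces an
embedding (Proposition \ref{tame-embed}), and we obtain it from the
$\sigma$-centeredness of $\PP_\cS$ (Proposition \ref{centered-tame}). We fix
the following data:
\begin{itemize}
\item a Banach space $\X$ and a linearly independent, linearly dense family
$(e_\gamma)_{\gamma\in\Gamma}$ in its unit ball, indexed by a set of ordinals;
\item a number $0<\varepsilon\le1$ and a map
$F:[\Gamma]^{<\omega}\to[\Gamma]^{<\omega}$;
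\item for each $w$ in the rational span $D$ of the $e_\gamma$, a functional
$f_w$ of norm at most one with $f_w(w)\ge\|w\|-\varepsilon$.
\end{itemize}
For $y=\sum y(\gamma)e_\gamma\in D$ we write
$y|E=\sum_{\gamma\in E}y(\gamma)e_\gamma$. For $m\ge1$ let $D_m$ consist of
those $y\in D$ with $|\supp y|\le m$ whose coefficients all have the form $i/j$
with integers $|i|\le m$ and $1\le j\le m$. Then $D=\bigcup_mD_m$, each $D_m$
is closed under $y\mapsto y|E$, and only finitely many elements of $D_m$ are
supported in a given finite set. Put
$$S_m(w)=\{\gamma\in\Gamma:|f_w(e_\gamma)|>\varepsilon/m^2\},\qquad
\cS=\{S_m(w):w\in D,\ m\ge1\}.$$

\begin{lemma}\label{ineq}
If $w\in D$, $z\in D_m$ and $\supp z\cap S_m(w)=\emptyset$, then
$\|w\|\le\|w\pm z\|+2\varepsilon$.
\end{lemma}
\begin{proof}
Since $\sum|z(\gamma)|\le m^2$, we have $|f_w(z)|\le\varepsilon$. So
$f_w(w\pm z)\ge\|w\|-2\varepsilon$.
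\end{proof}

\begin{definition}\label{def-split}
Let $y\in D$ and $a=\supp y$. A set $R\subseteq a$ splits $y$ if
\begin{itemize}
\item[(S1)] $F(t)\cap a\subseteq R$ for every $t\subseteq R$,
\item[(S2)] $\|y|(E\cap R)\|\le\|y|E\|+2\varepsilon$ for every $E\subseteq a$,
\item[(S3)] $\|y|(a\setminus R)\|\le10$.
\end{itemize}
The set $a$ always splits $y$. We denote by $R(y)$ the intersection of all sets
which split $y$.
\end{definition}

\begin{definition}\label{def-tame}
A set $P\subseteq D$ is tame if $P\subseteq D_m$ for some $m$, and for every
$x\in D$ there is a finite $s\subseteq\Gamma$ such that each
$y\in P\cap B(x,4)$ is split by a subset of $s$.
\end{definition}

The next lemma passes from countably many pieces to a single map by giving
priority to the earlier pieces. The same device is used for covers in
\cite{akr, hjs}.

\begin{lemma}\label{tame-round}
Suppose that $D$ is a countable union of tame sets and that
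$\|y-y|R(y)\|\le C$ for all $y\in D$. Then $\X$ has a $(C+2)$-rounding.
\end{lemma}
\begin{proof}
Let $D=\bigcup_kP_k$ with each $P_k$ tame, and put $h(y)=y|R(y)$. For every $k$
and $x\in D$ the set $h[P_k\cap B(x,4)]$ is finite, because its elements lie in
one $D_m$ and are supported in one finite set.

For $z\in\X$ let $k(z)$ be the least $k$ such that $P_k$ meets $B(z,2)$. Choose
$y_z\in P_{k(z)}\cap B(z,2)$ and put $c(z)=h(y_z)$. Then $\|c(z)-z\|\le C+2$.
Given $z_0\in\X$, pick $x\in D\cap B(z_0,1)$, say $x\in P_l$. If
$z\in B(z_0,1)$, then $x\in B(z,2)$, so $k(z)\le l$ and $y_z\in B(x,4)$. Hence
$c[B(z_0,1)]$ is contained in the finite set
$\bigcup_{k\le l}h[P_k\cap B(x,4)]$.
\end{proof}

To bound $\|y-y|R(y)\|$ we need a Helly-type property of the splitting sets.

\begin{lemma}\label{helly}
Suppose that $F(t)\supseteq F_n(t)\cap\Gamma$ for all
$t\in[\Gamma\cap\omega_n]^{n+1}$. Then for every $y\in D$ there are
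$1\le k\le n+1$ and sets $R_1,\dots,R_k$ which split $y$ such that
$$R(y)\cap\omega_n=R_1\cap\dots\cap R_k\cap\omega_n.$$
\end{lemma}
\begin{proof}
Take such a representation with the least possible $k\ge1$, and suppose that
$k\ge n+2$. By minimality, for each $i\le n+2$ there is
$\gamma_i\in\omega_n\setminus R_i$ which belongs to $R_j$ for all $j\ne i$.
These points are distinct and lie in $\supp y$. By Lemma \ref{kuratowski} there
is $i$ with $\gamma_i\in F(t)$, where $t=\{\gamma_j:j\le n+2,\ j\ne i\}$. But
$t\subseteq R_i$, so (S1) gives $\gamma_i\in R_i$, a contradiction.
\end{proof}

We call the data \emph{$n$-standard} if $\Gamma\subseteq\omega_n$,
$\varepsilon=1/(n+1)$, $F(t)=F_n(t)\cap\Gamma$ for $|t|=n+1$, and
$F(t)=\emptyset$ otherwise.

\begin{proposition}\label{tame-embed}
Suppose that the data are $n$-standard and $D$ is a countable union of tame
sets. Then $\X$ embeds into $c_0(\omega_n)$ with distortion at most $61(n+1)$.
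\end{proposition}
\begin{proof}
Let $y\in D$, $a=\supp y$, and let $R(y)=R_1\cap\dots\cap R_k$ with $k\le n+1$,
as in Lemma \ref{helly}. The sets
$$A_i=(a\setminus R_i)\cap R_1\cap\dots\cap R_{i-1}\qquad(1\le i\le k)$$
partition $a\setminus R(y)$. By (S3) and $i-1$ applications of (S2),
$\|y|A_i\|\le10+2n\varepsilon\le12$. Hence $\|y-y|R(y)\|\le12(n+1)$. Lemmas
\ref{tame-round} and \ref{rounding} give an embedding with distortion at most
$48(n+1)+13\le 61(n+1)$.
\end{proof}

\begin{proposition}\label{centered-tame}
If $|\Gamma|\le\cc$ and $\PP_\cS$ is $\sigma$-centered, then $D$ is a countable
union of tame sets.
\end{proposition}
\begin{proof}
It is enough to decompose one $D_m$. To $y\in D_m$ with support $a$ assign the
condition $p(y)=(a,B_y)$, where
$$B_y=\bigcup_{E\subseteq a}\big(F(E)\cup S_m(y|E)\big)\setminus a.$$
As with the $\mathbb R$-embeddable families of \cite{ghk}, we identify $\Gamma$
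with a set of reals and separate points by rational intervals. This gives
countably many step functions $g:\Gamma\to\Q$ such that each $y\in D$ agrees
with one of them on $\supp y$. So $D_m$ is a countable union of sets $P$ such
that for all $y,y'\in P$ the conditions $p(y)$ and $p(y')$ are compatible, and
$y$ and $y'$ agree on the intersection of their supports.

We show that such a set $P$ is tame. Let $x\in D$. We may assume that
$P\cap B(x,4)$ has an element $y'$, and we claim that $s=a'=\supp y'$ works.
Let $y\in P\cap B(x,4)$, $a=\supp y$ and $R=a\cap a'$. By compatibility,
$$(a\setminus R)\cap(a'\cup B_{y'})=\emptyset,\qquad
(a'\setminus R)\cap(a\cup B_y)=\emptyset.\leqno(*)$$
If $t\subseteq R$, then $F(t)\subseteq a'\cup B_{y'}$, so $(*)$ gives (S1).
If $E\subseteq a$, then $w=y|(E\cap R)$ equals $y'|(E\cap R)$, so
$S_m(w)\subseteq a'\cup B_{y'}$. By $(*)$, Lemma \ref{ineq} applies to $w$ and
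$z=y|(E\setminus R)$, which gives (S2).

Finally let $w=y|(a\setminus R)$ and $z=y'|(a'\setminus R)$. Then
$S_m(w)\subseteq a\cup B_y$ misses $\supp z$, and $w-z=y-y'$. By Lemma
\ref{ineq}, $\|w\|\le8+2\varepsilon\le10$, which is (S3). So $R$ splits $y$.
\end{proof}

\section{Weakly compactly generated spaces}

In this section we prove Theorem \ref{thm-wcg}. When the members of $\cS$ are
finite, $\PP_\cS$ is the order of finite partial functions from $\Gamma$ to
$\{0,1\}$, which is $\sigma$-centered only for $|\Gamma|\le\cc$. The next
proposition removes this restriction. It cuts the support of $y$ at a stage
where an increasing sequence of finite sets pauses on it.

\begin{proposition}\label{finite-tame}
If all members of $\cS$ are finite, then each $D_m$ is tame.
\end{proposition}
\begin{proof}
Fix $m$ and $x\in D$. Put $s_0=\emptyset$, and let $s_{j+1}$ be the union of
$s_j$, of the sets $F(t)$ for $t\subseteq s_j$, and of the sets $S_m(v)$ and
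$S_m(v-x)$ for all $v\in D_m$ supported in $s_j$. Each $s_j$ is finite. We show
that $s=s_m$ works.

Let $y\in D_m\cap B(x,4)$ and $a=\supp y$. As $|a|\le m$, there is $j\le m$
with $a\cap s_j=a\cap s_{j+1}$. Call this set $R$. Then $R\subseteq s_j$ and
$a\setminus R$ misses $s_{j+1}$, which gives (S1). For $E\subseteq a$ we have
$S_m(y|(E\cap R))\subseteq s_{j+1}$, so (S2) follows from Lemma \ref{ineq} with
$z=y|(E\setminus R)$.

Now let $w=y|R-x$ and $z=y|(a\setminus R)$. Then $S_m(w)\subseteq s_{j+1}$ and
$w+z=y-x$. By Lemma \ref{ineq}, $\|w\|\le4+2\varepsilon$. Hence
$\|z\|\le8+2\varepsilon\le10$, which is (S3).
\end{proof}

\begin{proposition}\label{wcg}
Statements (1) and (2) of Theorem \ref{thm-wcg} hold.
\end{proposition}
\begin{proof}
For (1), take an Amir--Lindenstrauss basis of the WCG space containing $\X$.
The closed span of at most $\omega_n$ of its vectors contains $\X$, and we may
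replace $\X$ by this span. Choose $n$-standard data. Since
$(f_w(e_\gamma))_\gamma\in c_0(\Gamma)$, the sets $S_m(w)$ are finite. Now use
Propositions \ref{finite-tame} and \ref{tame-embed}.

For (2), normalize the basis vectors and replace the norm by the supremum over
the finite combinations of the $e_\gamma^*$ of norm at most one. This changes
distortions by a factor of at most $\lambda$. Each $f_w$ can now be chosen to
be such a finite combination, and we conclude as in (1).
\end{proof}

The lower bound follows the argument of Pelant and R\"odl \cite{pr}. We state
its main step in a form which will be used again in Section \ref{sec-omega}.

\begin{lemma}\label{box}
Let $c$ be a $C$-rounding of $\X$ and let $(x_\gamma)_{\gamma<\kappa}$ lie in
the unit ball. There is a coloring $\chi:\kappa^{<\omega}\to\N$ such that
whenever $\chi$ is constant on $\prod_{i=1}^m\{\alpha_i,\beta_i\}$, we have
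$\|\sum_{i=1}^m\pm(x_{\alpha_i}-x_{\beta_i})\|\le2C$ for all choices of signs.
\end{lemma}
\begin{proof}
Fix an enumeration of each finite set $c[B(x,1)]$. Let
$\chi(\gamma_1,\dots,\gamma_m)$ code the sequence whose $i$-th term is the
position of $c(\sum_jx_{\gamma_j})$ in the enumeration of
$c[B(\sum_{j\ne i}x_{\gamma_j},1)]$. If two tuples of the same color differ in
one place only, then $c$ takes the same value at their sums. So
$c(\sum_jx_{\gamma_j})$ is constant on a monochromatic product. Comparing
opposite corners of the product gives the estimate.
\end{proof}

\begin{proposition}\label{lower}
Let $n\ge1$ and $1<p<\infty$. Every embedding of $\ell_p(\omega_n)$ into a
space $c_0(\Gamma)$ has distortion at least $(2n)^{1/p}/8$.
\end{proposition}
\begin{proof}
Choose disjoint sets $\Gamma_1,\dots,\Gamma_n\subseteq\omega_n$ with
$|\Gamma_i|=\omega_i$. Every coloring of $\Gamma_1\times\dots\times\Gamma_n$
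with countably many colors is constant on a product of two-element sets. This
follows by induction on $n$: each $\beta\in\Gamma_n$ gives such a product in
the first $n-1$ coordinates together with a color, and as there are only
$\omega_{n-1}$ possibilities, two values of $\beta$ give the same one.

An embedding of distortion $L$ yields a $4L$-rounding by Lemma \ref{rounding}.
Lemma \ref{box} applied to the unit vectors gives $(2n)^{1/p}\le8L$.
\end{proof}

\section{Weakly Lindel\"of determined spaces}

In a WLD space the members of $\cS$ are only countable. We show that $\PP_\cS$
still satisfies the c.c.c., so that {\sf MA} can be used as in \cite{ghk}. The
ultrafilter argument is that of Baumgartner, Malitz and Reinhardt \cite{bmr}
for specializing trees. A tree then provides the counterexample.

\begin{proposition}\label{ccc}
Suppose that $(e_\gamma)_{\gamma\in\Gamma}$ is an M-basis of $\X$ on which
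every functional has countable support. Then $\PP_\cS$ satisfies the c.c.c.
\end{proposition}
\begin{proof}
Suppose that the conditions $(A_\xi,B_\xi)$, $\xi<\omega_1$, are pairwise
incompatible. We may assume that the $A_\xi$ form a $\Delta$-system with root
$\Delta$. Each $B_\xi$ is countable and misses $\Delta$, so after thinning out
we have $B_\xi\cap A_\eta=\emptyset$ for $\xi<\eta$. Incompatibility then gives
$$(A_\xi\setminus\Delta)\cap B_\eta\ne\emptyset\quad\text{for all }\xi<\eta.$$
Thinning out again, we find $l\ge1$ and functionals $g_{\eta,j}$, $j\le l$, of
norm at most one such that
$$B_\eta\subseteq\{\gamma:\max_{j\le l}|g_{\eta,j}(e_\gamma)|>1/l\}.$$
Here the finitely many points of $B_\eta$ outside the chosen members of $\cS$
are covered by normalized biorthogonal functionals.

Let $\mathcal U$ be an ultrafilter on $\omega_1$ containing the cocountable
sets, and let $g_j$ be the weak$^*$ limit of $(g_{\eta,j})_\eta$ along
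$\mathcal U$. For every $\xi$ the set $A_\xi\setminus\Delta$ is finite, so
there are $\gamma\in A_\xi\setminus\Delta$ and $j\le l$ with
$|g_j(e_\gamma)|\ge1/l$. The sets $A_\xi\setminus\Delta$ are disjoint, so some
$g_j$ has uncountable support, a contradiction.
\end{proof}

\begin{proposition}[{\sf MA}]\label{ma}
If $n\in\N$ and $\omega_n<\cc$, then every WLD space of density $\omega_n$
embeds into $c_0(\omega_n)$ with distortion at most $61(n+1)$.
\end{proposition}
\begin{proof}
Take a normalized M-basis as in Proposition \ref{ccc} and $n$-standard data.
The order $\PP_\cS$ is c.c.c.\ and has size at most $\omega_n<\cc$, so it is
$\sigma$-centered. Apply Propositions \ref{centered-tame} and \ref{tame-embed}.
\end{proof}

The tree in the next proof was used by Todorcevic \cite{todorcevic} to
construct Corson compact spaces.

\begin{proposition}\label{tree}
There is a WLD space of density $\cc$ which is not embeddable.
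\end{proposition}
\begin{proof}
Fix a stationary set $S\subseteq\omega_1$ whose complement is stationary. Let
$T$ be the tree of all nonempty compact subsets of $\omega_1$ contained in $S$,
ordered by end-extension. Then $|T|=\cc$, and $T$ has no uncountable chain. Let
$e_t\in\ell_\infty(T)$ be the characteristic function of $\{s:s\ge t\}$, and
let $\X$ be the closed span of the $e_t$. Its density is $\cc$.

Incomparable nodes give disjointly supported vectors. So if $\|f\|\le1$ and
$\delta>0$, the set $\{t:|f(e_t)|>\delta\}$ has no antichain of size greater
than $1/\delta$. By Dilworth's theorem it is a finite union of chains, and so
it is countable. Thus $\X$ is WLD.

Suppose that $\phi:\X\to c_0(\Gamma)$ is a bi-Lipschitz embedding. Forcing with
$T$ preserves $\omega_1$ \cite{bhk} and adds a strictly increasing sequence
$(t_\alpha)_{\alpha<\omega_1}$ in $T$. Work in the extension. For $\alpha$ zero
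or a countable successor ordinal let $u_\alpha\in C[0,\omega_1]$ be the
characteristic function of $[\alpha,\omega_1]$. For finitely many nonzero
rationals $q_\alpha$ we have
$$\Big\|\sum q_\alpha u_\alpha\Big\|
=\max_\beta\Big|\sum_{\alpha\le\beta}q_\alpha\Big|
=\Big\|\sum q_\alpha e_{t_\alpha}\Big\|.$$
So $\sum q_\alpha u_\alpha\mapsto\phi(\sum q_\alpha e_{t_\alpha})$ is a
bi-Lipschitz map of a dense subset of $C[0,\omega_1]$ into $c_0(\Gamma)$, and
it extends to the whole space. But $C[0,\omega_1]$ is not embeddable by
\cite{phk}, and this theorem of {\sf ZFC} holds in the extension.
\end{proof}

\section{Banach spaces of density $\omega_\omega$}\label{sec-omega}

Theorem \ref{thm-omega} rests on two combinatorial statements. A subset of an
algebra is \emph{free} if none of its elements lies in the subalgebra generated
by the others. Consider:
\begin{itemize}
\item[(A)] There is an algebra on $\omega_\omega$, with countably many finitary
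operations, which has no infinite free subset.
\item[(P)] For every $\chi:(\omega_\omega)^{<\omega}\to\N$ there are
two-element sets $H_1,H_2,\ldots\subseteq\omega_\omega$ such that $\chi$ is
constant on $H_1\times\dots\times H_m$ for each $m$.
\end{itemize}
Koepke \cite{koepke} proved that if (A) fails, then there is an inner model
with a measurable cardinal. The statement (P) is consistent relative to large
cardinals \cite{dt, dlt}; it is a weak form of the principle
$\mathrm{Pl}_1(\aleph_\omega)$ of \cite{dlt}.

\subsection{Embeddable spaces under (P)}

\begin{proposition}\label{polarized}
Assume {\rm(P)}. Then every embeddable space of density at least
$\omega_\omega$ contains an isomorphic copy of $c_0$.
\end{proposition}
\begin{proof}
By Lemma \ref{rounding} the space has a $C$-rounding for some $C$. By the Riesz
lemma its unit ball contains vectors $x_\gamma$, $\gamma<\omega_\omega$, at
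mutual distances at least $1/2$. Apply (P) to the coloring of Lemma \ref{box},
write $H_i=\{\alpha_i,\beta_i\}$ and put $u_i=x_{\alpha_i}-x_{\beta_i}$. Then
$\|u_i\|\ge1/2$ and $\|\sum_{i\le m}\pm u_i\|\le2C$ for all $m$ and all signs.
The Bessaga--Pe\l czy\'nski theorem \cite{lt} gives a copy of $c_0$.
\end{proof}

\subsection{A reflexive embeddable space under (A)}

For $F:[\omega_\omega]^{<\omega}\to[\omega_\omega]^{<\omega}$ and
$A\subseteq\omega_\omega$ write $H(A)=\bigcup\{F(t):t\in[A]^{<\omega}\}$. The
next lemma is a known argument from the theory of free subsets (cf.\
\cite{koepke}).

\begin{lemma}\label{artinian}
Assume {\rm(A)}. There is $F$ such that no injective sequence
$(\gamma_j)_{j\in\N}$ in $\omega_\omega$ satisfies
$\gamma_j\notin H(\{\gamma_l:l>j\})$ for all $j$, and such that
$F(t)\supseteq F_n(t)$ for all $n\in\N$ and $t\in[\omega_n]^{n+1}$.
\end{lemma}
\begin{proof}
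Enlarging $F$ preserves the first property, so we only need to obtain that one.
Let $\mathfrak A$ witness (A). Expand $(\mathfrak A,<)$ by Skolem functions,
and list the terms of the expansion as $g_0,g_1,\ldots$ Let $F(t)$ consist of
the values of the terms $g_k$, $k<|t|$, at tuples from $t$.

Suppose that $(\gamma_j)$ is a sequence as in the statement, and let $M_j$ be
the Skolem hull of $\{\gamma_l:l\ge j\}$. Then
$M_{j+1}\subseteq H(\{\gamma_l:l>j\})$, so $\gamma_j\in M_j\setminus M_{j+1}$.
The ordinals $\delta_j=\min(M_j\setminus M_{j+1})$ are distinct, so they
increase along some infinite $J\subseteq\N$.

We claim that $\{\delta_j:j\in J\}$ is free in $\mathfrak A$, contrary to (A).
Otherwise $\delta_j=g(\bar\xi,\bar\eta)$ for some term $g$, where the entries
of $\bar\xi$ are below $\delta_j$ and those of $\bar\eta$ are in $M_{j+1}$. By
the elementarity of $M_j$ we may replace $\bar\xi$ by a tuple from
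$M_j\cap\delta_j$. This set is contained in $M_{j+1}$, so
$\delta_j\in M_{j+1}$, which is impossible.
\end{proof}

Fix such an $F$. For $\gamma<\omega_\omega$ put $\ell(\gamma)=(n+1)^2$, where
$n$ is least with $\gamma<\omega_n$.

\begin{definition}
A sequence $(A_i)_{i\ge1}$ of pairwise disjoint subsets of $\omega_\omega$ is
admissible if, for every $i$, we have
$A_i\cap H(\bigcup_{j>i}A_j)=\emptyset$ and $i\le\ell(\gamma)$ for all
$\gamma\in A_i$.
\end{definition}

Shrinking the terms preserves admissibility. By Lemma \ref{artinian}, an
admissible sequence has only finitely many nonempty terms. We use these
sequences in Tsirelson's construction \cite{tsirelson}. For other nonseparable
versions of that construction see \cite{lat}.

\begin{lemma}\label{space}
Assume {\rm(A)}. There is a reflexive space $\X$ with a normalized
$1$-unconditional basis $(e_\gamma)_{\gamma<\omega_\omega}$ such that
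$\|\sum_iy_i\|\le\sqrt2\max_i\|y_i\|$ whenever the $y_i$ are finitely supported
and their supports form an admissible sequence.
\end{lemma}
\begin{proof}
Let $K_0$ be the smallest subset of $c_{00}(\omega_\omega)$ which contains $0$
and all $\pm e_\gamma^*$, and which contains $\frac12\sum_if_i$ whenever the
$f_i\in K_0$ have admissible supports. It is closed under restrictions and
changes of signs, and its elements are bounded by $1$. Let $\Z$ be the
completion of $c_{00}(\omega_\omega)$ under the norm $\sup_{f\in K_0}f(x)$. The
unit vectors form a normalized $1$-unconditional basis of $\Z$, and
$\|x\|_\Z\ge\frac12\sum_i\|x|A_i\|_\Z$ for every admissible $(A_i)$. Let $\Y$
be the closed span of the $e_\gamma^*$ in $\Z^*$. By duality,
$$\Big\|\sum_iy_i\Big\|_\Y\le2\max_i\|y_i\|_\Y
\quad\text{if the supports of the $y_i$ are admissible.}\leqno(*)$$
Let $K$ be the weak$^*$ closure of $K_0$.

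\smallskip
\emph{Claim 1. Every $f\in K$ other than $0$ and the $\pm e_\gamma^*$ has the
form $\frac12\sum_if_i$, where the $f_i\in K$ have admissible supports.}

Such an $f$ is the limit of a net of elements $\frac12\sum_if_i^\iota$, with
$f_i^\iota\in K_0$ having admissible supports. By the compactness of $K^{\N}$
we may assume that $f_i^\iota\to f_i\in K$ for every $i$. Only the indices
$i\le\ell(\gamma)$ contribute to the coordinate $\gamma$, so
$f=\frac12\sum_if_i$ coordinatewise. A failure of admissibility for the
supports of the $f_i$ would be witnessed by finitely many nonzero coordinates,
and so it would already occur in the net. This proves the claim. Note that the
sum is finite.

\smallskip
\emph{Claim 2. $K\subseteq\Y$.}

For $A\subseteq\omega_\omega$ let
$d(A)=\sup\{\dist(f,\Y):f\in K,\ \supp f\subseteq A\}\le1$. Write $B\prec A$ if
$B\subseteq A$ and $A\not\subseteq B\cup H(B)$. There is no infinite sequence
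$A_0\succ A_1\succ\cdots$, since points
$\gamma_j\in A_j\setminus(A_{j+1}\cup H(A_{j+1}))$ would contradict Lemma
\ref{artinian}. So if the claim fails, there is a $\prec$-minimal $A$ with
$d(A)>0$.

Let $f\in K\setminus\Y$ be supported in $A$. Write $f=\frac12\sum_if_i$ as in
Claim 1, and let $i$ be the first index with $f_i\ne0$. By admissibility
$\bigcup_{j>i}\supp f_j\prec A$, so $f_j\in\Y$ for all $j>i$. Hence
$\dist(f,\Y)=\frac12\dist(f_i,\Y)\le\frac12d(A)$. Thus $d(A)\le\frac12d(A)$, a
contradiction.

\smallskip
\emph{Claim 3. No sequence $(y_k)$ of norm one vectors of $\Y$ with finite,
pairwise disjoint supports has bounded partial sums.}

Otherwise $y=\sum_ky_k$ converges weak$^*$ in $\Z^*$. Choose norm one vectors
$x_k\in\Z$ supported in $\supp y_k$ with $y_k(x_k)=1$. Then $y(x_k)=1$ for all
$k$. On the other hand $f(x_k)\to0$ for every $f\in K$, by Claim 2. As $\Z$
embeds isometrically into $C(K)$, the dominated convergence theorem shows that
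$(x_k)$ is weakly null, a contradiction.

\smallskip
Let $\X$ be the $2$-convexification of $\Y$, that is, the completion of
$c_{00}(\omega_\omega)$ under $\|y\|=\|y^2\|_\Y^{1/2}$. The required estimate
follows from $(*)$. A normalized sequence in $\X$ with finite, pairwise
disjoint supports satisfies $\|\sum_{k=1}^Ny_k\|\le\sqrt N$, so it is not
equivalent to the basis of $\ell_1$. By Claim 3 it is not equivalent to the
basis of $c_0$. By James's theorem on unconditional bases \cite{lt}, every
countable part of the basis spans a reflexive space. Hence $\X$ is reflexive.
\end{proof}

\begin{proposition}\label{tsirelson}
Assume {\rm(A)}. The reflexive space $\X$ of Lemma \ref{space} has density
$\omega_\omega$ and is embeddable.
\end{proposition}
\begin{proof}
We use Section \ref{sec-P} with $\Gamma=\omega_\omega$, $\varepsilon=1$ and the
map $F$ of Lemma \ref{artinian}. By unconditionality we can choose $f_w$
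supported in $\supp w$. So each $D_m$ is tame by Proposition \ref{finite-tame}.
By Lemmas \ref{tame-round} and \ref{rounding}, it remains to bound
$\|y-y|R(y)\|$ for $y\in D$.

Let $a=\supp y$. List the sets given by Lemma \ref{helly} for $n=0$, then those
for $n=1$, and so on. We get a sequence $(R_i)_{i\ge1}$ of sets which split $y$
such that
$$R(y)\cap\omega_n=\omega_n\cap\bigcap_{i\le(n+1)^2}R_i
\quad\text{for all }n\in\N.$$
The sets $A_i=(a\setminus R_i)\cap R_1\cap\dots\cap R_{i-1}$ partition
$a\setminus R(y)$, and $\gamma\in A_i$ implies $i\le\ell(\gamma)$. Moreover
$\bigcup_{j>i}A_j\subseteq R_i$, so by (S1) the set $H(\bigcup_{j>i}A_j)$
misses $a\setminus R_i\supseteq A_i$. Thus $(A_i)$ is admissible. By (S3) and
unconditionality $\|y|A_i\|\le10$ for all $i$. Lemma \ref{space} now gives
$\|y-y|R(y)\|\le10\sqrt2$.
\end{proof}

\section{Questions}

Theorems \ref{thm-wcg} and \ref{thm-wld} leave a gap between WCG and WLD
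spaces.

\begin{question}
Is every weakly countably determined space of density less than
$\omega_\omega$ embeddable?
\end{question}

The two halves of Theorem \ref{thm-omega} come from different combinatorial
statements, and we do not know if (A) is the exact dividing line.

\begin{question}
Suppose that {\rm(A)} fails. Must every embeddable space of density
$\omega_\omega$ contain $c_0$?
\end{question}

Problem 4 of \cite{hs} also asks about copies of $c_0(\omega_1)$. Theorem
\ref{thm-omega}(1) gives a consistent negative answer at density
$\omega_\omega$, but our methods do not decide the following.

\begin{question}
Is there in {\sf ZFC} an embeddable space of density $\omega_\omega$ which does
not contain $c_0(\omega_1)$?
\end{question}

\end{document}
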